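\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\bB}{\mathbf B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Non-uniqueness for gDNLS]{Non-uniqueness of finite energy solutions to a generalized derivative nonlinear Schr\"odinger equation}
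\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of $i\pa_tu+\pa_x^2u+i|u|^{2\sigma}\pa_xu=0$ with $0<\sigma<1$ are not unique in $C([0,T];H^s(\R))$ for any $s<1/(2\sigma)$. For a dense set of initial data we construct a continuum of solutions, each of which is a strong limit of regular solutions. In particular, the equation is ill-posed in $H^{1/2}$ in the whole $L^2$-subcritical range. When $\sigma<1/2$ it is ill-posed in the energy space, even among solutions which conserve the mass, the momentum, and the energy. When $\sigma<1/5$, classical solutions are not unique.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

We consider the Cauchy problem for the generalized derivative nonlinear Schr\"odinger equation
\begin{equation}\tag{gDNLS}\label{g}
i\pa_tu+\pa_x^2u+i|u|^{2\sigma}\pa_xu=0,\qquad (t,x)\in\R\times\R,
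\end{equation}
where $\sigma>0$. Its scaling-critical exponent is $s_c=\frac12-\frac1{2\sigma}$. Regular solutions conserve
\begin{align*}
\tag{Energy} E(u)&:=\frac12\|\pa_xu\|_{L^2}^2-\frac1{2\sigma+2}\re\int_\R i|u|^{2\sigma}\bar u\,\pa_xu\,dx,\\
\tag{Mass} M(u)&:=\|u\|_{L^2}^2,\\
\tag{Momentum} P(u)&:=\re\int_\R i\pa_xu\,\bar u\,dx.
\end{align*}

The case $\sigma=1$, denoted by (DNLS), is completely integrable. Takaoka \cite{Ta} proved its local well-posedness in $H^{1/2}$, and Biagioni and Linares \cite{BL} showed that the solution map is not uniformly continuous below this regularity. Wu \cite{Wu} obtained global $H^1$-solutions with mass less than $4\pi$. Bahouri and Perelman \cite{BP} removed the restriction on the mass, and Harrop-Griffiths, Killip, Ntekoume, and Vi\c san \cite{HKNV} proved global well-posedness in the critical space $L^2$. For all $\sigma\ge1$, Hayashi and Ozawa \cite{HO} proved local well-posedness in $H^1$. Fukaya, Hayashi, and Inui \cite{FHI} then found a variational condition under which these solutions are global.

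In the $L^2$-subcritical case $0<\sigma<1$ no such condition is needed, since the mass and the energy control the $H^1$-norm. By \cite[Theorem 1.7]{HO}, every $\varphi\in H^1$ is the initial value of a solution satisfying
\begin{equation}\label{weak}
u\in (C_w\cap L^\infty)(\R;H^1),\qquad M(u(t))=M(\varphi),\qquad E(u(t))\le E(\varphi).
\end{equation}
These solutions are obtained by compactness, and their uniqueness was left open in \cite{HO}. The stability theory of Liu, Simpson, and Sulem \cite{LSS} for the solitary waves also presupposes an $H^1$ theory. When $\sigma\ge1/2$, uniqueness holds in $L^\infty_tH^{3/2}$ (see \cite{HO}). Pineau and Taylor \cite{PT} proved local well-posedness in $H^s$ for $1/2<\sigma<1$ and $2-\sigma<s<4\sigma$, and global well-posedness in $H^1$ for $\sqrt3/2<\sigma<1$. They asked whether the equation is well-posed or ill-posed in $H^{1/2}$ for any $1/2<\sigma<1$, and how small $\sigma$ can be for well-posedness in $H^1$. For $\sigma<1/2$, Linares, Ponce, and Santos \cite{LPS} solved the equation in a weighted class of nowhere vanishing functions.

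In the present paper we show that uniqueness fails in $H^s$ for every $s<1/(2\sigma)$. This settles the first question of \cite{PT}, shows that $\sigma\ge1/2$ is necessary in the second, and answers the question of \cite{HO} in the negative for $\sigma<1/2$.

\subsection{Main Results}

If $s>1/2$ and $u\in C([0,T];H^s)$ vanishes nowhere, then $|u|^{2\sigma}\pa_xu$ is well defined in $C([0,T];H^{s-1}_{\rm loc})$. We call $u$ a solution if it satisfies \eqref{g} in the distribution sense.

\begin{theorem}\label{thm}
Let $0<\sigma<1$, $\frac12<s<\frac1{2\sigma}$, and $k_0\in\mathbb N$. For any $\varphi\in H^s(\R)$ and $\varepsilon>0$, there exist $T>0$ and a family $\mathscr U\subset C([0,T];H^s(\R))$ of nowhere vanishing solutions of \eqref{g}, all with the same initial value, such that the following hold.
\begin{enumerate}
\item For every $\tau\in(0,T]$, the set $\{u|_{[0,\tau]}:u\in\mathscr U\}$ has the cardinality of the continuum.
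\item Every $u\in\mathscr U$ satisfies $\sup_{0\le t\le T}\|u(t)-\varphi\|_{H^s}<\varepsilon$.
\item Every $u\in\mathscr U$ is the limit in $C([0,T];H^s)$ of nowhere vanishing solutions which belong to $C([0,T];H^{k_0})$.
\item Every $u\in\mathscr U$ conserves $M$ and $P$, and also $E$ if $s\ge1$.
\end{enumerate}
\end{theorem}

The case $s=1$ gives the following result in the energy space.

\begin{corollary}\label{cor1}
Let $0<\sigma<1/2$. For a dense set of initial data in $H^1(\R)$, there is a continuum of solutions in $C([0,T];H^1)$ which conserve $M$, $P$, and $E$. For these data the global solutions satisfying \eqref{weak} are not unique.
\end{corollary}

By property (3), well-posedness cannot be restored by requiring the solution to lie in an auxiliary space.

\begin{corollary}\label{cor2}
Let $0<\sigma<1$, $r<1/(2\sigma)$, $\tau>0$, and $k_0\in\mathbb N$. There is no continuous map from a nonempty open subset of $H^r(\R)$ into $\mathcal D'((0,\tau)\times\R)$ which agrees with the $H^{k_0}$-solutions of \eqref{g} as long as they exist. In particular, \eqref{g} is ill-posed in $H^{1/2}$ for $0<\sigma<1$, and in $H^1$ for $0<\sigma<1/2$.
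\end{corollary}

\begin{remark}
\
\begin{enumerate}
\item If $\sigma<1/5$, we may take $s>5/2$. The solutions are then $C^1$ in $t$ and $C^2$ in $x$, and satisfy the equation pointwise.
\item The solutions never take the value $0$, at which $|u|^{2\sigma}$ is singular. All the regularities in Theorem \ref{thm} are above $s_c$, which is negative.
\item We do not prove uniqueness for $s\ge1/(2\sigma)$. Thus we do not claim that the exponent is optimal.
\end{enumerate}
\end{remark}

\subsection{Comparison with DNLS}

If $u=N^{-\frac1{2\sigma}}e^{-i(Nx+N^2t)}\psi(t,x+2Nt)$, then \eqref{g} becomes
\[ i\pa_t\psi+\pa_x^2\psi+|\psi|^{2\sigma}\psi=-iN^{-1}|\psi|^{2\sigma}\pa_x\psi. \]
Hence, for $s<1/(2\sigma)$, a wave packet which is small in $H^s$ can undergo an arbitrarily fast modulational instability. This is true also for $\sigma=1$, where the equation is well-posed in $L^2$. Therefore instability alone does not cause non-uniqueness. We also need to transmit its outcome to lower frequencies. For this we use a resonance whose coefficient is $\frac32\sigma(\sigma-1)$, which vanishes exactly for (DNLS). The condition $\sigma<1$ enters in two more places. A background of height $N^{-1/(2\sigma)}$ and length $N$ has small mass, and the self-interaction of a small wave on a background $B$ is proportional to $B^{2\sigma-2}$, so that a higher background switches it off.

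\subsection{Idea of Proofs}

Suppose that two smooth solutions $u$ and $u'$ are very close at first and separate later. We add to both of them three small wave packets with frequencies near $-N$, $2N$, and $3N$, which collide at the origin after a short time. The first packet travels on a low background and is modulationally unstable. In one of the two new solutions it carries an extremely small perturbation, which grows by a large power of $N$ before the collision. Since
\begin{equation}\label{res}
-1+2+2-3=0,\qquad (-1)^2+2^2+2^2-3^2=0,
\end{equation}
the collision converts this perturbation into a low frequency wave. The main step is to show that this wave can be prescribed, and we choose it to be $u'-u$. After the collision the unstable packet lies on a higher background and becomes harmless. Thus the new solutions separate as $u$ and $u'$ do, but are initially much closer. We repeat this with $N\to\infty$.

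Non-unique solutions of dispersive equations were constructed at very low regularity by Christ \cite{Ch}, and recently in \cite{GMPR,Pe}. There the nonlinearity is understood in a generalized sense. The idea that an error can descend from infinite frequency in finite time goes back to Lorenz \cite{Lo}. Cascades in frequency have been used to construct non-unique solutions of the Navier--Stokes equations (see \cite{CP,HQSZ}). Our expansions follow resonant geometric optics \cite{JMR} and Grenier's treatment of a fastest growing mode \cite{Gr}. The resonance \eqref{res} is of the type studied for the quintic Schr\"odinger equation by Gr\'ebert and Thomann \cite{GT}. Nowhere vanishing solutions and modified energies were used for \eqref{g} in \cite{LPS} and \cite{HOV}, respectively.

In Section \ref{s2} we show that suitable approximate solutions are close to exact ones. In Section \ref{s3} we construct the colliding packets. Section \ref{s4} contains the proofs of Theorem \ref{thm} and the corollaries. Higher order estimates are given in Appendix \ref{app}.

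\section{Nowhere Vanishing Solutions}\label{s2}

\subsection{Preliminaries}

We write \eqref{g} as
\[ \cF(u):=\pa_tu-i\pa_x^2u+|u|^{2\sigma}\pa_xu=0. \]
At a nowhere vanishing function $u$, its linearization is
\begin{gather*}
\cF'(u)v=\pa_tv-i\pa_x^2v+V\pa_xv+\alpha(u)v+b(u)\bar v,\\
V=|u|^{2\sigma},\qquad \alpha(u)=\sigma|u|^{2\sigma-2}\bar u\,\pa_xu,\qquad b(u)=\sigma|u|^{2\sigma-2}u\,\pa_xu.
\end{gather*}
Note that $\pa_xV=2\re\alpha$ and $|\alpha|=|b|$.

We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $\delta>0$ be small, depending only on $\sigma$ and $s$, and set $K=10/\delta$ and $J=21K/\sigma$. To a large number $N$ we associate
\begin{gather*}
\lambda=N^\delta,\quad \mu=\lambda^2,\quad R=\lambda^4,\quad L=\lambda^5,\quad q=\lambda^{200/\sigma},\\
\tau_0=\lambda^6/N,\qquad \tau_1=\lambda^9/N,\qquad t_*=Jq^{-2}\log N,\\
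B_0=\lambda^{-10/\sigma},\qquad B_+=\Big(\frac{q^4}{\sigma^2N}\Big)^{\frac1{2\sigma}},\qquad B_-=q^{\frac2{1-\sigma}}B_+,\\
A=B_+/q,\qquad \eta=q^{-3/2}A,\qquad \bB(x)=B_-\chi(x)+B_+(1-\chi(x)).
\end{gather*}
Then
\begin{equation}\label{rates}
\sigma^2NB_+^{2\sigma-2}A^2=q^2,\qquad \sigma^2NB_-^{2\sigma-2}A^2=q^{-2}.
\end{equation}
A hat denotes the same quantities for $\hat N=N^K$. For example, $\hat\lambda=N^{10}$.

All constants are independent of $N$, and $N$ is taken large after they are fixed. In the expression $\lambda^C$ the exponent depends only on $\sigma$. Thus $\lambda^C$ is smaller than any given positive power of $N$ if $\delta$ is small. We call a function \emph{negligible} if it is $O(N^{-p})$ together with any prescribed number of derivatives, where $p$ can be made as large as we wish by lengthening the finite expansions which define it.

A smooth solution $u$ on a time interval of length at most $1$ is called \emph{$N$-admissible} if the following hold for all $i,j\ge0$.
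\begin{enumerate}
\item[(A1)] $|\pa_t^i\pa_x^ju|\le C_{i+j}\lambda^{i+j}|u|$.
\item[(A2)] $B_+/2\le|u|\le C_0$ everywhere, $|u|\ge B_0/2$ for $|x|\le\lambda^7$, and $|u|\le2B_0$ for $|x|\ge\lambda$.
\item[(A3)] $\|\langle x\rangle^j(u-\bB)\|_{L^2}+\|u-\bB\|_{H^j}\le C_j\lambda^{7(j+1)}$.
\end{enumerate}
The constant $C_0$ will be fixed in Section \ref{s4}, and the other $C_j$ are those given by Lemma \ref{exact}. By (A3), interpolation, and the equation, $u$ differs by a negligible function from
\begin{equation}\label{trunc}
\underline u:=\bB+\chi(|x|/\lambda^8)(u-\bB).
\end{equation}

We will use the following simple approximate solutions.

\begin{lemma}\label{slow}
Let $\varrho\le1$, and let $G_0$ be a bounded nowhere vanishing function with $|\pa_x^jG_0|\lesssim_j\varrho^j|G_0|$. For $\varrho|t|\le1/N$ there is a function $G$ such that $|\pa_x^j(G-G_0)|\lesssim_jN^{-1}\varrho^j|G_0|$, $G=G_0$ outside $\operatorname{supp}G_0'$, and $\cF(G)$ is negligible.
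\end{lemma}

\begin{proof}
The coefficients of the formal power series solution $\sum t^iG_i(x)$ satisfy $|\pa_x^jG_i|\lesssim\varrho^{i+j}|G_0|$ by induction. For $i\ge1$ they are supported in $\operatorname{supp}G_0'$. We truncate the series at a high order.
\end{proof}

\subsection{Linear Stability}

We need a bound for the linearized flow which is polynomial in $N$. Gronwall's inequality alone does not give it, and we have to use the oscillation of $b(u)$.

An \emph{$N$-packet} is a function $\beta$ which is smooth on a time interval, vanishes at all other times, and has the following property on that interval. Both $\beta$ and $(\pa_t-i\pa_x^2)\beta$ have the form $e^{i\xi x}c(t,x)$, where $|\xi|\ge N/2$, $|c|+|\pa_xc|\le N^{1/100}$, and $c(t,\cdot)$ is supported in an interval of length $N^{1/100}$ contained in $\{N^{3/10}\le|x|\le N^{3/2}\}$.

We write $u\prec_Nv$ if the following hold on the time interval of $v$.
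\begin{enumerate}
\item[(R1)] $|v-u|\le N^{-1/2}$ everywhere, and $|v|^{2\sigma}\le N^{-1/2}$ for $|x|\ge N^{1/4}$.
\item[(R2)] $\|b(v)-b(u)\|_{L^1_tL^\infty_x}\le N^{1/100}$ and $\|b(v)-b(u)\|_{L^1_tL^\infty(|x|\le\lambda)}\le N^{-1/4}$.
\item[(R3)] $b(v)-b(u)$ is the sum of at most $N^{1/100}$ $N$-packets and a function whose $L^1_tL^\infty_x$-norm is at most $C_*\log N$.
\end{enumerate}
Here $C_*=C(\sigma)J\ge J$ is determined in Lemma \ref{glue}. Let $N_0$ be large and $N_{\nu+1}=N_\nu^K$.

\begin{lemma}\label{stab}
Let $\nu\ge0$, $u_0\prec_{N_1}u_1\prec_{N_2}\dots\prec_{N_\nu}u_\nu$, and $\|b(u_0)\|_{L^1_tL^\infty_x}\le1$. Then, for smooth decaying $v$ and any $t_0$ in the time interval of $u_\nu$,
\begin{equation}\label{lin}
\|v\|_{L^\infty_tL^2}\le N_\nu^{5C_*}\big(\|v(t_0)\|_{L^2}+\|\cF'(u_\nu)v\|_{L^1_tL^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=\cF'(u_\nu)v$ and $b=b(u_\nu)$. Since $\pa_xV=2\re\alpha$, we have
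\[ \frac12\frac d{dt}\|v\|_{L^2}^2=-\re\int b\bar v^2dx+\re\int r\bar v\,dx. \]
By (R3), $b$ is a sum of packets and a function whose $L^1_tL^\infty_x$-norm is at most $1+2C_*\log N_\nu$. Let $X$ be the supremum of $\|v\|_{L^2}$ between $t_0$ and $t$. By Gronwall's inequality, it is enough to show that every $N$-packet $\beta$ with $N=N_j$, $1\le j\le\nu$, satisfies
\begin{equation}\label{nf}
\Big|\int_{t_0}^t\!\int\beta\bar v^2dx\,dt'\Big|\lesssim N^{-1/10}X\big(X+\|r\|_{L^1_tL^2}\big).
\end{equation}

Let $S=\{N^{1/4}\le|x|\le N^2\}$. By (R1) we have $V\lesssim N^{-1/2}$ on $S$. By (R2) and $N^2\le N_i^\delta$ for $i>j$, we have $\|b\|_{L^1_tL^\infty(S)}\lesssim N^{1/100}$. We write the equation as
\[ \pa_tv-i\pa_x^2v=f-\pa_x(Vv),\qquad |f|\le4|b||v|+|r|. \]
Set $\ell=N^{1/4}$ and $\cJ F(x)=\int_0^\ell(1-y/\ell)F(x-y)\,dy$. On the support of $\beta$,
\begin{equation}\label{J}
|\cJ F|\le\ell^{1/2}\|F\|_{L^2(S)},\qquad |\pa_x\cJ F-F|\le\ell^{-1/2}\|F\|_{L^2(S)}.
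\end{equation}
For $w=\cJ v$, integration by parts gives
\[ \frac d{dt}\int\beta\bar w^2=2i\int\beta(\pa_x\bar w)^2+\int\bar w^2(\pa_t-i\pa_x^2)\beta+2\int\beta\bar w\,\overline{\cJ f}-2\int\beta\bar w\,\overline{\pa_x\cJ(Vv)}. \]
By \eqref{J}, the first term on the right equals $2i\int\beta\bar v^2+O(N^{1/50}\ell^{-1/2}X^2)$, and the last one is $O(N^{-1/4}X^2)$. The three remaining integrals, including the one on the left, have the form $\int e^{i\xi x}c\,\bar w\,\overline{\cJ F}$ with $F=v$ or $F=f$. One more integration by parts bounds them by $N^{-1/2}X\|F\|_{L^2(S)}$. Integrating in time, we obtain \eqref{nf}.
\end{proof}

\subsection{Exact Solutions}

Increasing $k_0$, we may assume that $k_0\ge K/\sigma+4$. We fix an integer $\Lambda\ge5C_*+8k_0+10$. We consider smooth functions $\tilde u$ on $I\times\R$, $|I|\le1$, with the following properties.
\begin{enumerate}
\item[(S1)] $\|\cF(\tilde u)\|_{L^\infty_tL^2}\le N^{-3\Lambda}$, and $\tilde u=\hat\bB$ for $|x|\ge2\hat\lambda^7$.
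\item[(S2)] $|\pa_x^j\tilde u|\le N^{2j}|\tilde u|$ and $\|\pa_x^j(\tilde u-\hat\bB)\|_{L^2}\le N^{(3j+1)/2}$ for $0\le j\le8\Lambda$.
\item[(S3)] $\frac34\hat B_+\le|\tilde u|\le C_0-1$ everywhere, $|\tilde u|\ge\frac34\hat B_0$ for $|x|\le\hat\lambda^7$, and $|\tilde u|\le\frac32\hat B_0$ for $|x|\ge\hat\lambda$.
\end{enumerate}
Let $\Pi$ be the mollification at scale $N^{-2}$ by a fixed kernel in $C_c^\infty$ whose integral is $1$ and whose moments of orders $1,\dots,8\Lambda$ vanish.

\begin{lemma}\label{exact}
Assume that $\tilde u$ satisfies \textup{(S1)--(S3)}, and that \eqref{lin} holds with $\tilde u$ and $N$ in place of $u_\nu$ and $N_\nu$. Let $t_0\in I$ and $\varsigma\in\{0,1\}$. Then the solution with
\[ u(t_0)=\hat\bB+\Pi(\tilde u(t_0)-\hat\bB)+\varsigma N^{-3\Lambda}\chi(|x|) \]
exists on $I$ and satisfies $\|u-\tilde u\|_{L^\infty_tH^{k_0+1}}\le N^{-\Lambda}$. It is $\hat N$-admissible, with constants $C_j$ depending only on $j$, $\sigma$, $\delta$, $k_0$, $\Lambda$, and $C_0$.
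\end{lemma}

\begin{proof}
The nonlinearity is smooth away from $0$, and the coefficient of $\pa_xu$ is real. Hence the classical energy method gives a smooth local solution, which continues as long as $\inf|u|$ stays away from zero and $\|u-\hat\bB\|_{H^2}$ stays bounded. Let $v=u-\tilde u$. By (S2),
\begin{equation}\label{data}
\|v(t_0)\|_{L^2}\lesssim N^{-3\Lambda},\qquad \|\pa_x^ju(t_0)\|_{L^2}\lesssim_jN^{2j}\quad\text{for all }j\ge1.
\end{equation}
Consider the maximal interval around $t_0$ on which $\|v\|_{H^{k_0+1}}\le N^{-\Lambda}$. With $\kappa=K/(2\sigma)$, we have there
\begin{equation}\label{low}
N^{-\kappa}\le|u|\le C_0,\quad |\pa_x^ju|\lesssim N^{2j}|u|,\quad \|\pa_x^ju\|_{L^2}\lesssim N^{2j}\quad(1\le j\le k_0).
\end{equation}
Taylor's formula gives $|\cF'(\tilde u)v+\cF(\tilde u)|\lesssim N^{\kappa+2-\Lambda}|v|$. Thus $\|v\|_{L^2}\lesssim N^{5C_*-3\Lambda}$ by \eqref{lin}. Lemma \ref{high} gives $\|v\|_{H^{2k_0+2}}\lesssim N^{8k_0+8}$. By interpolation, $\|v\|_{H^{k_0+1}}\lesssim N^{-\Lambda-1}$, so that the interval is all of $I$. Finally, (A2) follows from (S3), and (A1) and (A3) follow from Lemma \ref{high}.
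\end{proof}

\section{Amplification and Collision of Wave Packets}\label{s3}

In this section $u$ and $u'$ are $N$-admissible solutions on $[-2t_*,T']$, where $T'\ge t_*$. We replace them by the truncations \eqref{trunc} and drop the underline. Thus $u=B_\pm$ for $\pm x\ge2\lambda^8$, and $\cF(u)$ is negligible. The collision takes place at $t=0$.

\subsection{Profiles}

Set $\xi_1=-N+q$, $\xi_2=2N$, $\xi_3=3N$, and $\phi_j=\xi_jx-\xi_j^2t$. A \emph{profile} is a finite formal sum
\[ W=\sum_{n\in\Z^3}W_n(t,x)e^{in\cdot\phi}, \]
whose set of indices is bounded independently of $N$. We multiply, conjugate, and differentiate profiles in the obvious way. The function represented by $W$ is denoted by the same letter. We write $F\equiv F'$ if all modes of $F-F'$ are negligible for $t\ge-t_*$. In $\cF(u+W)$ we always have $|W/u|\lesssim\mu^2/q$. We may therefore replace $|u+W|^{2\sigma}$ by a Taylor polynomial of high degree, and regard $\cF(u+W)$ as a profile.

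For $n\in\Z^3$ we set
\[ k=-n_1+2n_2+3n_3,\qquad l=n_1+4n_2+9n_3,\qquad \xi(n)=kN+n_1q. \]
On the mode $n$, the operator $\pa_t-i\pa_x^2$ acts as $\pa_t+2\xi(n)\pa_x-i\pa_x^2+i\Delta(n)$, where
\[ \Delta(n)=(k^2-l)N^2+2n_1(k+1)Nq+(n_1^2-n_1)q^2. \]
The set of \emph{resonant} modes is
\[ \cR=\{n\ne0:\ l=k^2,\ n_1(k+1)=0\}. \]
It contains the standard basis vectors $e_1,e_2,e_3$, and $k\ne0$ on $\cR$. Its elements with $k=-1$ are $n^m:=(m,2m-2,1-m)$, $m\in\Z$. In particular, $n^1=e_1$ and $n^0\cdot\phi=-Nx-N^2t$. The nonzero modes outside $\cR$ are called \emph{nonresonant}. They satisfy $|\Delta(n)|\ge Nq$, and $|\Delta(n)|\ge N^2/2$ if $l\ne k^2$.

Let $D=N^{-1}\pa_t+6\pa_x$, and let $a$ be a positive number or a positive function of $t$. We write $f\in\cO(a)$ if
\[ |\pa_x^iD^jf|\lesssim_{i,j}a\mu^i\lambda^j\qquad(i,j\ge0). \]
For a function of $x$ alone, we write $f\in\cS(a)$ if $|\pa_x^jf|\lesssim_ja\lambda^j$. We often use the following consequence of the Landau--Kolmogorov inequality, in the variables $(Nt,x)$ and on rectangles with sides at least $1$.
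\begin{enumerate}
\item[(I)] Let $\varrho\in\{\lambda,\mu\}$. If the derivatives of $f$ of each order $j$ are $O(N^C\varrho^j)$, then they are $O(\lambda\varrho^j\sup|f|)$, up to negligible errors.
\end{enumerate}

We define the collision region and the \emph{rays} by
\[ Q=\{|x|+N|t|\le CL\},\qquad \Gamma_j=\{|x-2jNt|\le C(L+q|t|)\}, \]
where $j\in\Z$, $0<|j|\le C$, and $C$ may increase a finite number of times. We only consider profiles such that $W_0$ is supported in $|x|\le CN$, and $W_n$, $n\ne0$, is supported in the union of $Q$ and those $\Gamma_j$ for which $(k,l)\in\Z(j,j^2)$. This property is preserved under products, because different rays meet only in $Q$. In particular, a resonant mode is supported in $\Gamma_k$. We define two classes of profiles.
\begin{itemize}
\item $W\in\cX(a)$ if $W_n\in\cO(a)$ for $n\in\cR$, and $W_n\in\cO(N^{-1/4}a)$ for all other $n$.
\item $F\in\cY(a)$ if all $F_n\in\cO(N^{2/3}a)$, and in addition $F_n\in\cO(a)$ on $\{|t|\ge2\tau_1\}$ for $n\in\cR$, and $F_0\in\cO(N^{-1/4}a)$ off the rays.
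\end{itemize}

The goal of this section is the following proposition.

\begin{proposition}\label{main}
There exists a profile $W$ on $[-t_*,T']$ with the following properties.
\begin{enumerate}
\item[(W1)] $W-W_{e_1}e^{i\phi_1}\in\cX(\mu^2\eta)$ and $W_{e_1}\in\cO(\mu^2A)$. Moreover, $|W_{e_1}|\le2A$ for $t\le0$.
\item[(W2)] $\cF(u+W)\equiv0$.
\item[(W3)] $W=0$ for $t\ge t_*/2$ and $|x|\le R/4$.
\end{enumerate}
Furthermore, for every $u'$ such that $|u'-u|\le N^{-10/\sigma}$ for $t\le t_*$, there exists a profile $W'$ which satisfies \textup{(W1)--(W3)} with respect to $u'$, and
\begin{equation}\label{close}
|(u'+W')-(u+W)|\le N^{-J/2}\qquad\text{for }-t_*\le t\le-t_*/2.
\end{equation}
\end{proposition}

It is important that $W$ does not depend on $u'$. We begin with the nonlinear terms.

\begin{lemma}\label{multi}
Consider a term of degree $r\ge2$ in $W$ in the expansion of $\cF(u+W)$. Regard it as a multilinear expression with one argument in $\cX(a)$ and the others in $\cX(\mu^2A)$. It belongs to $\cY(N^{-1/6}a)$, except for the \emph{self-interaction}, that is, the contribution for $|t|\ge2\tau_1$ of resonant modes with a common $k$ to the resonant modes with the same $k$. The self-interaction vanishes for even $r$. For $r=3$ it is the multilinear form of
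\begin{equation}\label{cubic}
\sigma^2B_\pm^{2\sigma-2}|W|^2\pa_xW,\qquad \pm=\operatorname{sign}(kt),
\end{equation}
and for $r\ge5$ it contains $r-3$ additional factors $W/B_\pm$ or $\overline W/B_\pm$.
\end{lemma}

\begin{proof}
Up to constants and conjugations, the terms are $|u|^{2\sigma}(W/u)^{r-1}\pa_xW$ and $|u|^{2\sigma}(W/u)^r\pa_xu$. Since $\sigma<1$,
\begin{equation}\label{small}
|u|^{2\sigma-1}\mu^2A\lesssim\mu^2(A+A^{2\sigma})\le N^{-1/2}.
\end{equation}
Hence all modes are in $\cO(N^{1/2}a)$. Off the rays only zero modes occur, and we get $\cO(\mu N^{-3/4}a)$. On the rays with $|t|\ge\tau_1$ we have $u=B_\pm$ and $N|u|^{2\sigma}\le\lambda^C$. There, a product containing a mode outside $\cR$ is in $\cO(\lambda^CN^{-1/4}a)$. A product of resonant modes on one ray is resonant only if the number of unconjugated factors exceeds that of conjugated factors by one. This gives the remaining assertions.
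\end{proof}

\subsection{The Reference Profile}

Until Step 3 in Section \ref{s34}, we work on $[-2t_*,t_*]$. We set
\begin{gather*}
V_0(x)=|u(0,x)|^{2\sigma},\qquad \Theta(x)=\frac12\int_0^xV_0\,dx',\qquad \rho=\chi(|x-2\xi_1t|/L),\\
\theta(t)=\int_0^t\big(1-\chi(-t'/\tau_1)\big)dt',\qquad \omega(t)=e^{q^2\theta(t)}.
\end{gather*}
Thus $\theta=0$ for $t\ge-\tau_1$, $\theta'=1$ for $t\le-2\tau_1$, and $\omega\sim e^{q^2\min(t,0)}$. We fix a real $h_0\in C_c^\infty(\R)$ with integral $1$ whose moments of orders $1,\dots,\lceil200/\sigma\rceil$ vanish. The three packets are
\begin{gather*}
W^{(0)}=\Psi e^{i\phi_1}+\eta e^{-i\Theta}\chi(|x-4Nt|/L)e^{i\phi_2}+\eta e^{-i\Theta}h_0(\mu(x-6Nt))e^{i\phi_3},\\
\Psi=A\rho\,e^{iq^2\rho^2\theta-i\Theta}.
\end{gather*}
The leading part $\cL_0$ of the linearized operator is defined by
\[ (\cL_0Z)_n=\big(\pa_t+\xi(n)(2\pa_x+iV_0)+i\Delta(n)\big)Z_n \]
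if $n$ is not one of the $n^m$, and by
\[ (\cL_0Z)_{n^m}=\big(\pa_t+\xi_1(2\pa_x+iV_0)+i\Delta(n^m)\big)Z_{n^m}-\frac{iq^2\theta'}{A^2}\big(2|\Psi|^2Z_{n^m}+\Psi^2\overline{Z_{n^{2-m}}}\big). \]
If $Z_{n^m}=e^{iq^2\rho^2\theta-i\Theta}\zeta_m$, the last expression is the same exponential times
\begin{equation}\label{ode}
(\pa_t+2\xi_1\pa_x)\zeta_m+iq^2(m^2-m)\zeta_m-iq^2\rho^2\theta'\big(\zeta_m+\overline{\zeta_{2-m}}\big).
\end{equation}

\begin{lemma}\label{L0}
Let $a$ be a constant or a constant multiple of $\omega$.
\begin{enumerate}
\item $\cF(u+W^{(0)})\in\cY(A)$.
\item If $W-W^{(0)}\in\cX(\eta)$, then $\cF'(u+W)-\cL_0$ maps $\cX(a)$ into $\cY(q\mu a)$.
\item Let $F\in\cY(a)$. If $a$ is constant, assume that $F_{n^m}=0$ for $m\ne1$ and $t\le-\tau_1$. Then there exists $Z\in\cX(\lambda q^{-2}a)$ such that $\cL_0Z\equiv F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The transport operators $\pa_t+\xi_j(2\pa_x+iV_0)$ annihilate the second and third amplitudes, and give $iq^2\rho^2\theta'\Psi$ on the first. For $|t|\le2\tau_1$, this term and the remaining linear terms are in $\cO(\lambda^CA)$. For $|t|\ge2\tau_1$ the packets lie on a constant background, and the remaining linear terms are in $\cO(A+\mu^2\eta)$. By \eqref{rates}, for $t\le-2\tau_1$ the term \eqref{cubic} for the first packet cancels $iq^2\rho^2\Psi$ up to $\cO(A)$. All other self-interactions are in $\cO(A)$. We conclude by Lemma \ref{multi}.

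(2) The terms of $\cF'(u)$ which are not in $\cL_0$ are
\[ -i\pa_x^2Z_n+V\pa_xZ_n+i\xi(n)(V-V_0)Z_n+\alpha(u)Z_n+b(u)\overline{Z_{-n}}, \]
together with $(m-1)q(2\pa_x+iV_0)Z_n$ when $n=n^m$. On the rays, $V-V_0$ vanishes for $|t|\ge\tau_1$, and it is in $\cO(\lambda\tau_1)$ otherwise. Hence these terms belong to $\cY(q\mu a)$. The linearized cubic self-interaction with two factors $\Psi$ and $t\le-2\tau_1$ is contained in $\cL_0$, up to $\cO(a)$. By \eqref{rates}, every other self-interaction is in $\cO(q^2\eta a/A)=\cO(q^{1/2}a)$.

(3) We first multiply $F$ by $\chi(-t/t_*)$. On a nonresonant mode, $\pa_t+\xi(n)(2\pa_x+iV_0)$ maps $\cO(a)$ into $\cO(N\mu a)$, while $|\Delta(n)|\ge Nq$. A finite Neumann series gives $Z_n\in\cO(N^{-1/3}a)$. For the other modes we integrate from $t=-2t_*$ with zero data. Since a line $x=\text{const}$ stays in the rays for a time $O(q/N)$, we get $Z_0\in\cO((t_*N^{-1/4}+qN^{-1/3})a)$. For $n\in\cR$ with $k\ne-1$, we remove $V_0$ by the factor $e^{i\Theta}\in\cO(1)$ and integrate along characteristics. This gives $Z_n\in\cO((t_*+N^{2/3}\tau_1)a)$.

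It remains to consider \eqref{ode}. For $m=1$, the homogeneous equation keeps $\re\zeta_1$ constant along characteristics, so that its propagator is $O(1+q^2t_*)=O(\log N)$. For $m\ne1$, differentiation of $|\zeta_m|^2+|\zeta_{2-m}|^2$ shows that the propagator from $t'$ to $t\ge t'$ has norm at most $\omega(t)/\omega(t')$. Under either assumption on $a$, we obtain $|\zeta_m|\lesssim t_*(\log N)a$. The derivatives are estimated by induction in the same way, because a derivative $\pa_x$ or $D$ of $\rho^2\theta'$ gains a factor $L^{-1}\ll(q^2t_*)^{-2}$.
\end{proof}

We measure the low frequency part just after the collision by
\[ [Z](x):=-\frac1{\tau_0}\int\chi'(t/\tau_0)Z_0(t,x)\,dt, \]
which is an average over $\tau_0\le t\le2\tau_0$. Writing $6\pa_x=D-N^{-1}\pa_t$ and integrating by parts, we see that
\begin{equation}\label{avg}
Z_0\in\cO(a)\quad\Longrightarrow\quad[Z]\in\cS(a).
\end{equation}
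We call a profile \emph{pure} if only modes in $\Z e_1\cup\Z e_2\cup\Z e_3$ occur for $t\le-CL/N$.

\begin{lemma}\label{ref}
There exists a pure profile $W$ such that
\[ W-W^{(0)}\in\cX(\lambda q^{-1/2}\eta),\qquad \cF(u+W)\equiv0,\qquad [W]=0. \]
Let $\cL=\cF'(u+W)$. For every $F\in\cY(a\omega)$ with a constant $a$, there exists $Z\in\cX(\lambda q^{-2}a\omega)$ such that $\cL Z\equiv F$.
\end{lemma}

\begin{proof}
We start from $W^{(0)}$. If the current residual $F$ is pure and belongs to $\cY(a)$, we subtract $Z-[Z]$, where $Z$ is given by Lemma \ref{L0} (3). Note that $\cL_0[Z]=0$, and that \eqref{avg} applies. Purity is preserved, because the rays are disjoint before the collision, and the nonzero modes are solved for locally or forward in time. By Lemma \ref{L0} (2), the new residual belongs to $\cY(\lambda^3a/q)$, modulo terms which are $\equiv0$ and are discarded. The first correction has size $\lambda q^{-2}A=\lambda q^{-1/2}\eta$, and finitely many steps give $W$. The second assertion follows by the same iteration with the weight $\omega$, without subtracting $[Z]$.
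\end{proof}

\subsection{Control of the Low Frequencies}

The next proposition is the key point. The weight $\omega$ means that $Z$ is extremely small at early times.

\begin{proposition}\label{control}
For every $f\in\cS(a)$, there exists $Z\in\cX(N^{2/\sigma}a\omega)$ such that $\cL Z\equiv0$, and $[Z]-f$ is negligible on $|x|\le R$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct growing solutions. Let $z_0\in\cS(1)$ be supported in $[-6R,6R]$. For $t\le-2\tau_1$, the functions
\[ \zeta_0=e^{(1+i)q^2t}z_0(x-2\xi_1t),\qquad \zeta_2=i\overline{\zeta_0} \]
make \eqref{ode} vanish, since $\rho=\theta'=1$ on their support. We continue them by the same equations, and obtain $Z^{(0)}\in\cX(\omega)$ with $\cL_0Z^{(0)}=0$. By Lemmas \ref{L0} and \ref{ref}, there exists $Z$ such that
\[ \cL Z\equiv0,\qquad Z-Z^{(0)}\in\cX(\lambda^3q^{-1}\omega). \]
Since $W$ is pure, the iteration shows that for $t\le-CL/N$ the profile $Z$ is supported in $\Gamma_{-1}$ and has only modes in $\pm n^0+\Z e_1$. This set does not contain $0$, and its resonant elements are $n^0$ and $n^2$.

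\textbf{Step 2.} We estimate each mode during the collision. Let $\|\cdot\|$ be the supremum on $\{|t|\le2\tau_0,\ |x|\le\lambda^7\}$. On this set $|u|\gtrsim B_0=\lambda^{-C}$, and for these times it contains the supports of all nonzero modes. Let $|n|$ be the $\ell^1$-norm, and let $d(n)$ be the $\ell^1$-distance from $n$ to $\{\pm n^0,\pm n^2\}$. Put $\epsilon_n=1$ if $l=k^2$, and $\epsilon_n=N^{-1}$ otherwise. We claim that
\begin{equation}\label{sizes}
\|W_n\|\le\lambda^C\epsilon_nA^{\min(|n|,4)},\qquad \|Z_n\|\le\lambda^C\epsilon_nA^{\min(d(n),4)}.
\end{equation}

We already know that $\|W_n\|\lesssim A$ and $\|Z_n\|\lesssim1$ for all $n$. By (I), a derivative in $(Nt,x)$ costs at most $C\lambda^3$. For a nonresonant mode we divide the equation by $\Delta(n)$. The resonant modes of $W$ other than $e_1,e_2,e_3$ vanish at $t=-2\tau_0$. The same is true for $Z_0$ and for the resonant modes of $Z$ other than $n^0,n^2$. For these modes we integrate along characteristics over a time $4\tau_0$. In all these cases we obtain, up to negligible errors,
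\begin{align*}
\|W_n\|&\le\lambda^C\epsilon_n\Big(N^{-1}\|W_{-n}\|+A^4+\sum_{r=2}^3\sum\|W_{m_1}\|\cdots\|W_{m_r}\|\Big),\\
\|Z_n\|&\le\lambda^C\epsilon_n\Big(N^{-1}\|Z_{-n}\|+A^4+\sum_{r=2}^4\sum\|Z_{m_1}\|\|W_{m_2}\|\cdots\|W_{m_r}\|\Big),
\end{align*}
where the inner sums run over $\pm m_1\pm\dots\pm m_r=n$. We use the inequalities for $n$ and $-n$ together. By the triangle inequality, bounds with exponents $\min(|n|,j)$ and $\min(d(n),j)$ then improve to those with $j+1$ in place of $j$, as long as $j\le3$. One more substitution gives the factors $\epsilon_n$. This proves \eqref{sizes}.

\textbf{Step 3.} We derive the leading equations. We have $d(0)=3$ and $d(e_2)=d(e_3)=2$. In the equations for $Z_0$, $Z_{e_2}$, and $Z_{e_3}$, a product with the least possible power of $A$ contains only modes $\pm(0,-i,j)$ with $0\le i\le2$ and $0\le j\le1$, and it does not contain $W_0$. Among these modes, the nonzero ones with $l=k^2$ are $e_2$, $e_3$, and $n^0$. By \eqref{sizes}, all other products gain a factor $A$ or $N^{-1}$. The terms in which $\pa_x$ does not fall on an exponential also gain $N^{-1}$, as does the error made by replacing $u(t,x)$ with $u(0,x)$. In the rest of this proof $u$ stands for $u(0,x)$, and we set
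\[ g=W_{e_2},\quad h=W_{e_3},\quad z=Z_{n^0},\quad Y=\frac{zg^2\bar h}{u^3\bar u},\quad c=\frac32\sigma(\sigma-1). \]

With $w=W/u$, the principal part of the nonlinearity is
\[ |u|^{2\sigma}u\,(1+\bar w)^\sigma\,\frac{\pa_x(1+w)^{\sigma+1}}{\sigma+1}, \]
where $\pa_x$ acts on a mode as $ikN$. Let $w$ consist of three waves $z',g',h'$ with $k=-1,2,3$. After division by $iN|u|^{2\sigma}u$, the binomial formula gives the following relevant terms:
\begin{align*}
\text{mode }e_2:&\quad 2c\,h'\overline{g'z'},\qquad\qquad \text{mode }e_3:\quad c\,z'g'^2,\\
\text{mode }0:&\quad \sigma(2|g'|^2+3|h'|^2)+c\sigma\,z'g'^2\overline{h'}+c(\sigma-2)\,\overline{z'g'^2}\,h'.
\end{align*}
Moreover, $g$ and $h$ solve their homogeneous transport equations up to $O(\lambda^C(NA^2+A))$. Therefore, up to errors $O(\lambda^CN^{1/2}A^3)$,
\begin{align*}
(\pa_t+4N\pa_x)\re(\bar gZ_{e_2})&=-2cN|u|^{2\sigma+2}\im Y,\\
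(\pa_t+6N\pa_x)\re(\bar hZ_{e_3})&=cN|u|^{2\sigma+2}\im Y,\\
\pa_tZ_0&=-iN|u|^{2\sigma}u\Big(\frac{2\sigma}{|u|^2}\re(2\bar gZ_{e_2}+3\bar hZ_{e_3})+c\sigma Y+c(\sigma-2)\overline Y\Big).
\end{align*}

Let $y(x)=N\int Y\,dt$, which is supported in $|x|\lesssim L$. We integrate the three equations over $|t|\le2\tau_0$ for $|x|\lesssim L$. There are no boundary terms in the first two, and $Z_{e_2}=Z_{e_3}=0$ for $x\le-CL$. Hence $N\int\re(\bar gZ_{e_2})dt$ and $N\int\re(\bar hZ_{e_3})dt$ are, to leading order, $-c/2$ and $c/6$ times $\int_{-\infty}^x|u|^{2\sigma+2}\im y$. All packets have left $|x|\le2R$ by the time $\tau_0$. We conclude that, on $|x|\le2R$,
\begin{gather}
[Z]=\mathcal My+O(\lambda^CN^{-1/2}A^3),\label{out}\\
\mathcal My:=c|u|^{2\sigma}u\Big(2\im y+2i(1-\sigma)\re y+\frac{i\sigma}{|u|^2}\int_{-\infty}^x|u|^{2\sigma+2}\im y\,dx'\Big).\notag
\end{gather}

\textbf{Step 4.} We invert this relation. On $Q$ we have $z=e^{-i\Theta}z_0(x+2Nt)+O(\lambda^3/q)$. The functions $g$ and $h$ differ from the amplitudes in $W^{(0)}$ by $O(\lambda q^{-1/2}\eta)$. We use $x-6Nt$ as the variable of integration and expand $z_0$ by Taylor's formula. By the moment conditions on $h_0$,
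\begin{equation}\label{y}
y=y_0+O(\lambda q^{-1/2}LB_0^{-4}\eta^3),\qquad y_0(x):=\frac{\eta^3e^{-2i\Theta}}{6\mu u^3\bar u}\,z_0\Big(\frac{4x}3\Big).
\end{equation}
On functions supported in $|x|\lesssim L$, the operator $\mathcal M$ has norm $O(L/B_0)$ with respect to the supremum. Thus \eqref{out} becomes
\begin{equation}\label{out2}
[Z]=\mathcal My_0+O(\lambda^{11}q^{-1/2}B_0^{-5}\eta^3)\qquad\text{on }|x|\le2R.
\end{equation}

Now let $f\in\cS(1)$. We may assume that it is supported in $|x|\le2R$. Since $\sigma\ne1$, we can set $f_1=f/(c|u|^{2\sigma}u)$ and
\[ \im y_0=\frac12\re f_1,\qquad \re y_0=\frac{\chi(|x|/2R)}{2(1-\sigma)}\Big(\im f_1-\frac\sigma{|u|^2}\int_{-\infty}^x|u|^{2\sigma+2}\im y_0\,dx'\Big). \]
Then $y_0\in\cS(B_0^{-3})$, and $\mathcal My_0=f$ on $|x|\le2R$. We define $z_0$ by \eqref{y}. It is supported in $[-6R,6R]$ and belongs to $\cS(\mu\eta^{-3}B_0^{-3})\subset\cS(N^{2/\sigma})$. By \eqref{out2} and homogeneity, the corresponding $Z\in\cX(N^{2/\sigma}\omega)$ satisfies
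\[ |[Z]-f|\lesssim\lambda^{13}q^{-1/2}B_0^{-8}=\lambda^{13-20/\sigma}\le\lambda^{-7}\qquad\text{on }|x|\le2R. \]
By \eqref{avg} and (I), $\chi(|x|/R)(f-[Z])\in\cS(\lambda^{-1})$. We repeat the construction with this function in place of $f$. Finitely many repetitions prove the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{s34}

Let $W$ be as in Lemma \ref{ref}.

\textbf{Step 1.} We construct $W'$ for $t\le t_*$. By (I), $u'-u\in\cO(N^{-9/\sigma})$. Proposition \ref{control} gives $Z^1\in\cX(N^{-7/\sigma}\omega)$ such that $\cL Z^1\equiv0$ and $[Z^1]-[u'-u]$ is negligible on $|x|\le R$. Set
\[ \mathcal Q(Z)=\cF(u+W+Z)-\cF(u+W)-\cL Z. \]
If $Z,\tilde Z\in\cX(N^{-7/\sigma})$ and $Z-\tilde Z\in\cX(a\omega)$, then Taylor's formula gives
\[ \mathcal Q(Z)-\mathcal Q(\tilde Z)\in\cY(N^{5/4}B_+^{-1}N^{-7/\sigma}a\omega)\subset\cY(N^{-3/\sigma}a\omega). \]
Let $Z^0=0$. By Lemma \ref{ref} and Proposition \ref{control}, we can solve successively
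\[ \cL(Z^{j+1}-Z^j)\equiv\mathcal Q(Z^{j-1})-\mathcal Q(Z^j) \]
so that $[Z^{j+1}-Z^j]$ is negligible on $|x|\le R$. Each step gains a factor $N^{-1/\sigma}$. Thus we obtain $Z\in\cX(N^{-7/\sigma}\omega)$ with $\cF(u+W+Z)\equiv0$. We set
\[ W'=W+Z-(u'-u). \]
Then $\cF(u'+W')\equiv0$, $W'-W^{(0)}\in\cX(\eta)$, and $[W']$ is negligible on $|x|\le R$. Since $\omega\lesssim N^{-J/2}$ for $t\le-t_*/2$, we have \eqref{close}.

The next two steps apply equally to $(u,W)$ and $(u',W')$. They change nothing for $t\le0$.

\textbf{Step 2.} We remove $W$ near the origin. On $[\tau_0,t_*]\times[-R,R]$ only the zero mode is present. Up to negligible errors, the equation and (I) give $\sup|\pa_tW_0|\le\lambda^6\sup|W_0|$ there, and the average $[W]$ vanishes. Since $\lambda^6t_*\ll1$, it follows that $W_0$ is negligible on this rectangle. After a smooth cutoff, we may assume that $W=0$ for $t\ge t_*/2$ and $|x|\le R/2$.

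\textbf{Step 3.} We continue the profile to $t=T'$. For $t\ge t_*/2$ we use only profiles which vanish for $|x|\le R/2-C\lambda^3$. On their support $V\lesssim\lambda^{-20}$ by (A2), and $u$ is constant on each ray. Let
\begin{gather*}
(\cL_1Z)_n=\big(\pa_t+2\xi(n)\pa_x-i\pa_x^2+i\xi(n)V+i\Delta(n)\big)Z_n,\\
\cN(W)=\cF(u+W)-\cF(u)-\cL_1W.
\end{gather*}
The mode $e_1$ now lies on the background $B_-$. Suppose that $W$ has the sizes in (W1). By \eqref{rates}, the self-interactions have coefficients $O(\mu^4q^{-2})$ for $x<0$, and $O(\mu^4q^{-1})$ for $x>0$. Therefore Lemma \ref{multi} gives
\begin{equation}\label{late}
\cN(W)\in\cY(\eta),\qquad \cN'(W):\cX(a)\to\cY(\lambda^{-10}a).
\end{equation}

We claim that, for $F\in\cY(a)$ vanishing for $t\le t_*/2$, there is $Z\in\cX(\mu^2a)$ which vanishes for $t\le t_*/2$ and satisfies $\cL_1Z\equiv F$. The nonresonant modes are treated by a Neumann series as before. For the others we use Duhamel's formula and two facts about $f\in\cO(1)$ and $|t|\le1$. First,
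\[ \|e^{it\pa_x^2}f\|_{L^\infty}\lesssim\|(1-\pa_x^2)f\|_{L^\infty}\lesssim\mu^2, \]
because $e^{-it\xi^2}(1+\xi^2)^{-1}$ is bounded in $H^1_\xi$. Second, $e^{it\pa_x^2}f$ is negligible at distance $\lambda^3$ or more from the support of $f$. Indeed, the frequencies above $\lambda^{5/2}$ are negligible, and nonstationary phase applies to the rest. Thus we can cut off each Duhamel integral so that the support conditions hold. The second fact also shows that the part of $F_0$ on the rays acts at a given point only during a time $O(q/N)$. This proves the claim.

Let $\chi_*(t)=\chi(2t/t_*)$. In the same way we solve $\cL_1Z\equiv\chi_*'W$. Since $\int|\chi_*'|dt=1$, the bound for each mode increases by at most a factor $C\mu^2$. Hence $W^1=\chi_*W-Z$ satisfies (W1), and
\[ \cF(u+W^1)\equiv\cN(W^1)-\chi_*\cN(W)\in\cY(\eta). \]
The right-hand side vanishes for $t\le t_*/2$. By the claim and \eqref{late}, we can correct $W^1$ successively. The corrections belong to $\cX(\mu^2\eta)$, and each step gains a factor $\lambda^{-6}$. This proves (W1)--(W3). \qed

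\section{Non-uniqueness}\label{s4}

Before applying Lemma \ref{exact}, we lower the background far away in preparation for the next frequency. Let $G_0>0$ be equal to $B_\pm$ for $\lambda N/2\le\pm x\le\lambda N$, to $\hat B_0$ for $2\lambda N\le|x|\le\hat\lambda^7$, and to $\hat B_\pm$ for $\pm x\ge2\hat\lambda^7$. In between we interpolate $\log G_0$ by means of $\chi$. Let $G$ be given by Lemma \ref{slow} with $\varrho=1/N$.

\begin{lemma}\label{glue}
Let $u$ be $N$-admissible with $|u|\le C_0-2$, and let $W$ satisfy \textup{(W1)--(W3)}. On $[-t_*,T']$ we set $\tilde u=\underline u+W$ for $|x|\le\lambda N$, and $\tilde u=G$ for $|x|\ge\lambda N$. Then $\tilde u$ satisfies \textup{(S1)--(S3)}. If $\|v-\tilde u\|_{L^\infty_tH^{k_0+1}}\le N^{-\Lambda}$, then $u\prec_Nv$ and
\begin{equation}\label{inc}
\|(v-\hat\bB)-(u-\bB)\|_{L^\infty_tH^s}\le N^{-\delta}.
\end{equation}
If $W=0$, then \eqref{inc} holds with $H^{k_0}$ in place of $H^s$.
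\end{lemma}

\begin{proof}
Both expressions for $\tilde u$ equal $B_\pm$ on $\lambda N/2\le\pm x\le\lambda N$. We have $|\pa_x^jW|\lesssim N^j\mu^2A$ and $\mu^2A\ll B_+$. Together with (W2), (A1)--(A3), and Lemma \ref{slow}, this gives (S1)--(S3) and (R1). The nonzero modes of $W$, its zero mode, and the change of background contribute to \eqref{inc} at most
\[ \lambda^CN^sA,\qquad \lambda^CN^{1/4}A,\qquad C\big(B_-(\lambda N)^{1/2}+\hat B_0\hat\lambda^{7/2}\big), \]
respectively. The last bound holds in $H^{k_0}$. Since $A,B_-\le\lambda^CN^{-1/(2\sigma)}$ and $1/2<s<1/(2\sigma)$, we obtain \eqref{inc}.

We prove (R2) and (R3). The functions $b(v)-b(\tilde u)$, $b(u)-b(\underline u)$, and $b(G)$ are $O(N^{-1})$. Thus it is enough to consider $b(\underline u+W)-b(\underline u)$. By \eqref{small}, it is $O(N^{1/2})$ on the rays and $O(N^{-1/2})$ elsewhere. The rays meet $|x|\le\lambda$ only for $|t|\le\tau_0$, which gives the second part of (R2). The times $|t|\le N^{-2/3}$ contribute $O(N^{-1/6})$ to the $L^1_tL^\infty_x$-norm. At the other times, on the rays,
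\[ b(\underline u+W)-b(\underline u)=\sum_{n\in\cR}i\sigma B_\pm^{2\sigma-1}\xi(n)W_ne^{in\cdot\phi}+O(\lambda^CN^{-1/4})+b_2, \]
where $|b_2|\le C(\sigma)B_\pm^{2\sigma-2}|W||\pa_xW|$. On each of the two time intervals, each term of the sum is an $N$-packet of size $O(\lambda^C)$. Indeed, $NB_\pm^{2\sigma}\le\lambda^C$, and (W2) shows that $(\pa_t-i\pa_x^2)W$ has modes in $\cO(\lambda^CA)$ there. By (W1) and \eqref{rates}, $|b_2|\le C(\sigma)q^2$ for $t<0$, and $|b_2|\le1$ for $t>0$. Since $q^2t_*=J\log N$, we obtain (R3) with $C_*=C(\sigma)J$, and the first part of (R2).
\end{proof}

The constants are chosen in the following order: $\delta$, then $K$, $J$, and $C_*$, then $k_0$ and $\Lambda$, then the $C_j$, then the lengths of the expansions needed for (S1), and finally $N_0$. In particular, one lower bound on $N$ serves for all steps below.

\begin{proof}[Proof of Theorem \ref{thm}]
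\textbf{Step 1.} We construct the first solutions. By density, we may assume that $\varphi\in C_c^\infty$. The range of $-e^{\langle x\rangle}\varphi$ has measure zero in $\mathbb C$. Hence there is an arbitrarily small $\zeta\ne0$ such that $\varphi+\zeta e^{-\langle x\rangle}$ vanishes nowhere. By phase invariance we may assume that $\zeta>0$. Let $C_0=\|\varphi\|_{L^\infty}+5$, $N=N_0$, and $T=1/N_0$. We apply Lemma \ref{slow} with $\varrho=1$ to
\[ \varphi+\zeta e^{-\langle x\rangle}\chi(|x|/N)+G_1, \]
where $G_1=\hat B_0$ for $|x|\le\hat\lambda^7$, and $G_1=G_0$ otherwise. We obtain a function $\tilde u_0$ on $[0,T]$ which satisfies (S1)--(S3), $\|b(\tilde u_0)\|_{L^1_tL^\infty_x}\lesssim1/N_0$, and
\begin{equation}\label{start}
\|\tilde u_0-\hat\bB-\varphi\|_{L^\infty_tH^s}\le C\zeta+o(1)\qquad(N_0\to\infty).
\end{equation}

Let $t_\nu$ and $\bB_\nu$ denote $t_*$ and $\bB$ for $N=N_\nu$. We set
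\[ T_0=0,\qquad T_{\nu+1}=T_\nu+t_{\nu+1},\qquad S_\nu=T_\nu+3t_{\nu+1}. \]
Then $T_\nu$ increases and $S_\nu$ strictly decreases to a common limit $T_\infty$, and $S_0<T$. Let $\varsigma=(\varsigma_\nu)_{\nu\ge0}$ be a sequence in $\{0,1\}$. We apply Lemmas \ref{stab} and \ref{exact} to $\tilde u_0$ with $t_0=S_0$. We denote by $u_0$ and $u_0^\varsigma$ the solutions with parameters $0$ and $\varsigma_0$, respectively.

\textbf{Step 2.} We construct by induction $N_{\nu+1}$-admissible solutions $u_\nu$ and $u_\nu^\varsigma$ on $[T_\nu,T]$ such that
\begin{equation}\label{ind}
|u_\nu^\varsigma-u_\nu|\le N_{\nu+1}^{-10/\sigma}\qquad\text{on }[T_\nu,S_\nu].
\end{equation}
Here $u_\nu$ is independent of $\varsigma$, and $u_\nu^\varsigma$ depends only on $\varsigma_0,\dots,\varsigma_\nu$. For $\nu=0$, \eqref{ind} holds since $\Lambda\ge J$.

Given $u_\nu$ and $u_\nu^\varsigma$, let $N=N_{\nu+1}$. We translate time so that $T_\nu$, $T_{\nu+1}$, and $S_\nu$ become $-2t_*$, $-t_*$, and $t_*$. Proposition \ref{main} and Lemma \ref{glue} give approximate solutions $\tilde u_{\nu+1}$ and $\tilde u_{\nu+1}^\varsigma$. They satisfy \eqref{lin} by Lemma \ref{stab}. We apply Lemma \ref{exact} to them with $t_0=S_{\nu+1}$, and with parameters $0$ and $\varsigma_{\nu+1}$, respectively. This defines $u_{\nu+1}$ and $u_{\nu+1}^\varsigma$. By Lemma \ref{glue}, we have $u_\nu\prec_Nu_{\nu+1}$ and $u_\nu^\varsigma\prec_Nu_{\nu+1}^\varsigma$. In particular, all these solutions remain bounded by $C_0-2$. Since $3t_{\nu+2}\le t_{\nu+1}/2$, it follows from \eqref{close} that
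\[ |u_{\nu+1}^\varsigma-u_{\nu+1}|\le N^{-J/2}+2N^{-\Lambda}\le N^{-10K/\sigma}\qquad\text{on }[T_{\nu+1},S_{\nu+1}]. \]
This is \eqref{ind} for $\nu+1$.

\textbf{Step 3.} We pass to the limit. By \eqref{inc}, $u_\nu^\varsigma-\bB_{\nu+1}$ converges in $C([T_\infty,T];H^s)$ to a function $u^\varsigma$. By \eqref{start}, $\|u^\varsigma-\varphi\|_{L^\infty_tH^s}<\varepsilon$ if $\zeta$ is small and $N_0$ is large. By (R1), $|u^\varsigma-u_\nu^\varsigma|\le2N_{\nu+1}^{-1/2}$. By (A2), $|u_\nu^\varsigma|\ge\frac12N_{\nu+1}^{-10\delta/\sigma}$ for $|x|\le N_{\nu+1}^{7\delta}$. Therefore $u^\varsigma$ vanishes nowhere. Since $u_\nu^\varsigma\to u^\varsigma$ in $C_tH^s_{\rm loc}$ and $s>1/2$, the limit solves \eqref{g}. Since $T_\infty\in[T_\nu,S_\nu]$ for every $\nu$, \eqref{ind} shows that $u^\varsigma(T_\infty)$ is independent of $\varsigma$.

\textbf{Step 4.} We show that the solutions are distinct. Suppose that $\varsigma$ and $\varsigma'$ differ first at the index $\nu$. By construction,
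\[ |u_\nu^\varsigma(S_\nu,0)-u_\nu^{\varsigma'}(S_\nu,0)|=N_\nu^{-3\Lambda}. \]
For $j>\nu$ we have $S_\nu\ge S_{j-1}$. Hence, by (W3) and Lemma \ref{exact}, the $j$-th step changes the value of each solution at $(S_\nu,0)$ by at most $N_j^{-\Lambda}$. Since
\[ 2\sum_{j>\nu}N_j^{-\Lambda}\le4N_\nu^{-K\Lambda}<N_\nu^{-3\Lambda}, \]
we get $u^\varsigma(S_\nu)\ne u^{\varsigma'}(S_\nu)$. Given $\tau>0$, choose $\nu$ with $S_\nu\le T_\infty+\tau$. The sequences with $\varsigma_0=\dots=\varsigma_{\nu-1}=0$ then give a continuum of distinct solutions on $[T_\infty,T_\infty+\tau]$. Translating $T_\infty$ to $0$, we obtain (1) and (2).

\textbf{Step 5.} We prove (3) and (4). Fix $\varsigma$ and $\nu$. The profile $W=0$ satisfies (W1)--(W3). We continue the induction from $u_\nu^\varsigma$, using $W=0$ at all later steps. By the last assertion of Lemma \ref{glue} and the argument of Step 3, we obtain a nowhere vanishing solution $v_\nu\in C([T_\infty,T];H^{k_0})$. By \eqref{inc},
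\[ \|v_\nu-u^\varsigma\|_{L^\infty_tH^s}\le2\sum_{j>\nu}N_j^{-\delta}\to0. \]
This proves (3). The regular solutions $v_\nu$ conserve $M$, $P$, and $E$ by a direct calculation. The functionals $M$ and $P$ are continuous on $H^{1/2}$, and $E$ is continuous on $H^1$. This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We apply Theorem \ref{thm} with $s=1$. We continue each solution to $t>T$ and to $t<0$ by the solutions \eqref{weak} of \cite{HO}. Since $M$ and $E$ are constant on $[0,T]$, the resulting global solutions satisfy \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We choose $s$ with $\max(r,1/2)<s<1/(2\sigma)$. By Theorem \ref{thm}, the open set contains the common initial value of two solutions which differ on $(0,\min(\tau,T))$. Both are limits in $C_tH^s$ of $H^{k_0}$-solutions. A continuous map as in the statement would assign both of them to this initial value. This is a contradiction.
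\end{proof}

\appendix
\section{Higher Order and Weighted Estimates}\label{app}

\begin{lemma}\label{high}
Let $u$ be the solution in the proof of Lemma \ref{exact}, on an interval where $\|u-\tilde u\|_{H^{k_0+1}}\le N^{-\Lambda}$. Then, for all $j\ge1$,
\[ \|\pa_x^ju\|_{L^2}\lesssim_jN^{4j},\qquad |\pa_x^ju|\lesssim_jN^{4j}|u|,\qquad \|\langle x\rangle^j(u-\hat\bB)\|_{L^2}\lesssim_j\hat\lambda^{7(j+1)}. \]
Moreover, $|\pa_t^i\pa_x^ju|\lesssim_{i,j}N^{8i+4j}|u|$ for all $i,j\ge0$.
\end{lemma}

\begin{proof}
We write $u^{(j)}=\pa_x^ju$ and $e(j)=2j+2(j-k_0)_+$. We prove by induction that $\|u^{(j)}\|_{L^2}\lesssim N^{e(j)}$. For $j\le k_0$ this is \eqref{low}. For $j\ge3$ we have
\[ \pa_tu^{(j)}-iu^{(j+2)}+Vu^{(j+1)}+(j\pa_xV+\alpha)u^{(j)}+b\,\overline{u^{(j)}}=r_j, \]
where $r_j$ is bounded by a sum of products
\[ |u|^{2\sigma}\,\Big|\frac{u^{(j_1)}}u\Big|\cdots\Big|\frac{u^{(j_{p-1})}}u\Big|\,|u^{(j_p)}|,\qquad 1\le j_1\le\dots\le j_p\le j-1,\quad \sum j_i=j+1. \]
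Let $j>k_0$. If at most one index exceeds $k_0$, the $L^2$-norm of the product is $O(N^{e(j)})$ by \eqref{low} and the induction hypothesis. Suppose that $m\ge2$ indices exceed $k_0$. For those with $i<p$ we use $|u^{(j_i)}/u|\lesssim N^{\kappa+e(j_i+1)}$. The total exponent is at most
\[ 2(j+1)+2(j+1-mk_0)+(m-1)(\kappa+4)\le e(j), \]
since $k_0\ge\kappa+4$. The same argument applies to $r_{j-1}$. Hence
\[ X_j:=N^4\|u^{(j-1)}\|_{L^2}+\|r_j\|_{L^2}+\|r_{j-1}\|_{L^2}\lesssim N^{e(j)}. \]

We integrate by parts and use \eqref{low} for the derivatives of $V$ and $b$. Up to errors $O(X_j(X_j+\|u^{(j)}\|_{L^2}))$, we obtain
\begin{align*}
\frac d{dt}\|u^{(j)}\|_{L^2}^2&=-2j\int\pa_xV|u^{(j)}|^2-2\re\int b\,\overline{u^{(j)}}^{\,2},\\
\frac d{dt}\int V\im\big(\overline{u^{(j-1)}}u^{(j)}\big)&=2\int\pa_xV|u^{(j)}|^2,\\
\frac d{dt}\im\int b\,\overline{u^{(j-1)}}^{\,2}&=2\re\int b\,\overline{u^{(j)}}^{\,2}.
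\end{align*}
In the second identity the transport term gives no contribution of top order, because $V$ is real. Therefore the modified energy
\[ \mathcal E_j=\|u^{(j)}\|_{L^2}^2+j\int V\im\big(\overline{u^{(j-1)}}u^{(j)}\big)+\im\int b\,\overline{u^{(j-1)}}^{\,2} \]
satisfies $|\mathcal E_j'|+\big|\mathcal E_j-\|u^{(j)}\|_{L^2}^2\big|\lesssim X_j(X_j+\|u^{(j)}\|_{L^2})$. Together with \eqref{data}, this closes the induction. For $j>k_0$ we get $|u^{(j)}/u|\lesssim N^{\kappa+e(j+1)}\le N^{4j}$. The bounds for the time derivatives follow from the equation.

Finally, let $w=u-\hat\bB$. It satisfies $\|w\|_{L^2}\le N$ and $\pa_tw-i\pa_x^2w+V\pa_xw=i\hat\bB''-V\hat\bB'$, and $w(t_0)$ is supported in $|x|\le3\hat\lambda^7$. We have $|\pa_xV|\lesssim N^2V$, which is $O(1)$ for $|x|\ge\hat\lambda$ by (S3). Using the standard interpolation inequality $\|\langle x\rangle^{j-1}\pa_xw\|_{L^2}\lesssim\|\langle x\rangle^jw\|_{L^2}+\|w\|_{H^j}$ and the usual truncation of the weight, we obtain
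\[ \Big|\frac d{dt}\|\langle x\rangle^jw\|_{L^2}^2\Big|\lesssim\|\langle x\rangle^jw\|_{L^2}^2+\hat\lambda^{2j+2}. \]
Gronwall's inequality gives the weighted estimate.
\end{proof}

\end{document}
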